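\documentclass[aps,prd,twocolumn,10pt,nofootinbib,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\pv}{\mathfrak{p}}
\newcommand{\KL}{\mathrm{KL}}

\begin{document}

\title{Pooling data with injections: optimal frequentist searches for evolving supermassive black hole binaries in unknown red noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pulsar timing array search for an evolving supermassive black hole binary must control its false-alarm probability without knowing the red noise of each pulsar. The recently proposed $\cT$-statistic fits signal and noise jointly, but its threshold has to be simulated and depends on the unknown noise. We present tests that pool the observed residuals with $M$ simulated signal injections. Their false-alarm probability is bounded exactly, for every $M$ and all values of the noise parameters, without noise-only simulations. The first test allows a Hellings--Downs correlated background, and its population-averaged detection probability converges to the largest possible value as $M$ grows. For large $M$ it strictly outperforms $\cT$ at any array size, with no more false alarms at any value of the noise parameters. The second test factorizes over the $N_p$ pulsars and has the analytic threshold $\ln(1/\alpha)$ at false-alarm probability $\alpha$. For uncorrelated pulsar noise and $M\sim N_p\ln^4N_p$, a sign-flip refinement of it attains the Neyman--Pearson bound as $N_p\to\infty$, and the signal-to-noise ratio needed for detection stays bounded. We prove that $\mathcal F_p$ needs a signal-to-noise ratio of order at least $N_p^{1/4}$, and that $\cT$ either needs order $N_p^{1/2}$ or loses control of its false alarms. All results are analytic.
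\end{abstract}

\maketitle

\section{Introduction}

Pulsar timing arrays (PTAs) have found evidence for a nanohertz gravitational-wave background (GWB)~\cite{NG,EPTA,PPTA,CPTA}. If it is produced by supermassive black hole binaries (SMBHBs), the loudest of them should eventually be resolved as sources of continuous gravitational waves (CGWs). A detection claim will need a false-alarm probability (FAP). This is hard to establish because it depends on the red noise of every pulsar, which is measured from the same data as the signal.

The $\mathcal F_e$- and $\mathcal F_p$-statistics~\cite{Babak,Ellis} have known null distributions for a monochromatic template and a given covariance. In practice the covariance is fitted, or the statistic is averaged over a noise posterior~\cite{Sardesai}, or the red noise is first suppressed nonparametrically~\cite{Qian}. Bayesian searches marginalize over pulsar phases and distances~\cite{Taylor,Becsy}. The Bayes factor is optimal when the FAP is averaged over the noise prior~\cite{Searle,Prix}, but it does not bound the FAP for the noise actually present. Scrambling methods give indicative significances rather than rigorous $p$-values~\cite{Becsy2}. Phase-only statistics have recently been developed for the GWB~\cite{Grunthal,Ditta}. Their null distribution rests on a circular symmetry that irregular sampling and the timing-model fit break~\cite{Ditta}.

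The closest earlier work is that of Tao \emph{et al.}~\cite{Tao}. Building on Ref.~\cite{Wang}, they maximize the likelihood over an evolving signal and the red noise, separately under each hypothesis. In their 30-pulsar simulations at signal-to-noise ratio (SNR) 10 and FAP $0.06$, the resulting $\cT$-statistic detects 99 of 100 injections, against 71 for $\mathcal F_p$ with a fitted covariance and its analytic threshold. For real data they propose to set the threshold by simulating the fitted noise model. Each pulsar, however, adds noise parameters that remain poorly measured however large the array becomes. This is the setting of the Neyman--Scott problem~\cite{NeymanScott}, in which maximum-likelihood methods can fail.

We address this difficulty by pooling the data with simulated injections and choosing the test from the whole pool. Our starting point is Harrison's observation that importance-sampled $p$-values become exactly valid when the observed point is counted among the samples~\cite{Harrison}. We combine it with two known optimal procedures. One is the most powerful test of a composite null, which solves a linear program~\cite{Krafft} and is usually approximated numerically~\cite{EMW,Aradillas}. The other is the likelihood ratio against the closest mixture of null models~\cite{Grunwald,Larsson}. Pooling turns both into finite problems whose solutions are exactly valid on a continuum of noise models. We are not aware of earlier versions of these two constructions.

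Section~\ref{sec:model} gives the signal model and Sec.~\ref{sec:methods} constructs the tests. Section~\ref{sec:results} derives their detection performance and compares them with $\cT$ and $\mathcal F_p$. We conclude in Sec.~\ref{sec:conc}. The longer proofs are in the appendices.

\section{Data model}\label{sec:model}

We use the waveform of Ref.~\cite{Tao}, in units $G=c=1$. A circular binary with chirp mass $\mathcal M$ has orbital frequency and phase
\begin{align}
\omega(t)&=\omega_0\left(1-\tfrac{256}{5}\mathcal M^{5/3}\omega_0^{8/3}t\right)^{-3/8},\\
\Phi(t)&=\Phi_0+\frac{\omega_0^{-5/3}-\omega(t)^{-5/3}}{32\mathcal M^{5/3}}.
\end{align}
Let $w(t)=[\omega_0/\omega(t)]^{1/3}e^{2i\Phi(t)}$. For a wave travelling along $\hat\Omega$, a pulsar at distance $L_I$ in direction $\hat r_I$ has delay $\tau_I=L_I(1+\hat\Omega\cdot\hat r_I)$ and residual
\begin{align}
s_I(t)&=\mathrm{Im}\left\{a_I\left[e^{2i\phi_I}w(t-\tau_I)-w(t)\right]\right\}\nonumber\\
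&=X_I\cos2\phi_I+Y_I\sin2\phi_I+Z_I .\label{eq:signal}
\end{align}
Here $\phi_I$ is the free pulsar phase, $Z_I$ is the Earth term, and
\begin{equation}
a_I=\frac{h}{2\omega_0}\left[-F'_+(1+\cos^2\iota)+2iF'_\times\cos\iota\right],
\end{equation}
with strain amplitude $h$, inclination $\iota$, and antenna patterns $F'_{+,\times}$ rotated by the polarization angle. The antenna patterns are bounded. Their gradient with respect to the source position is $O(1/\vartheta)$, where $\vartheta$ is the angle between source and pulsar.

The eight global parameters $\lambda$ range over a compact box $\Lambda$. It contains all angles and the amplitudes $0\le h\le h_{\max}$, and no binary in it merges during the observations. Each $L_I$ lies in a bounded interval.

\section{Methods}\label{sec:methods}

We first define the likelihood and the two error probabilities. We then state the pooling identity and use it twice, once for the whole array and once for each pulsar.

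\subsection{PTA likelihood}

We project out the timing model and whiten with the white-noise covariance, which is held fixed as in Ref.~\cite{Tao}. This leaves a vector $x_I\in\mathbb R^{n_I}$ for each pulsar, and from now on $s_I,X_I,Y_I,Z_I$ denote the vectors transformed in the same way. The sampling is arbitrary. The noise has a centered Gaussian density $p_{I\eta_I}$ with covariance~\cite{vHV}
\begin{equation}
C_I(\eta_I)=\mathbb I+A_I^2F_I\,\mathrm{diag}\!\left[(f_j/f_{\rm yr})^{-\gamma_I}\right]F_I^\intercal ,
\end{equation}
where constants are absorbed in the Fourier design matrix $F_I$. The parameters $\eta_I=(\log_{10}A_I,\gamma_I)$ lie in a closed rectangle $H$. Unless a GWB is mentioned, the pulsars are independent and $p_\eta=\prod_Ip_{I\eta_I}$. The SNR is given by $\rho^2=\sum_I\rho_I^2$, with $\rho_I^2=s_I^\intercal C_I^{-1}s_I$. The statistic of Ref.~\cite{Tao} is
\begin{equation}
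\cT=\sup_{s,\eta}\ln p_\eta(x-s)-\max_\eta\ln p_\eta(x).
\end{equation}

A test $D\in[0,1]$ is the probability of claiming a detection, and may depend on auxiliary random draws. Its FAP $P_f(\eta)$ is the mean of $D$ over noise with parameters $\eta$ and over those draws. We call a test \emph{valid at level $\alpha$} if $P_f(\eta)\le\alpha$ for every $\eta$.

Detection probability is defined for a population. We draw $\lambda$ from a distribution $\pi$ and, independently for each pulsar, $\phi_I$ uniformly, $L_I$ from its measured distribution, and $\eta_I$ from a distribution $\nu_I$. Writing $\langle\cdot\rangle$ for the average over the last three,
\begin{equation}
q_{I\lambda}(x_I)=\langle p_{I\eta_I}(x_I-s_I)\rangle,\quad
q=\int\prod_Iq_{I\lambda}\,d\pi ,
\end{equation}
and $P_d=\int Dq\,dx$. The choice of population affects sensitivity only. None of the false-alarm bounds below depends on it being correct.

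\subsection{Pooling data with injections}

Let $y_1,\dots,y_M$ be independent signal-plus-noise simulations with density $q$, and let $y_0$ be the observed data. We call $(y_0,\dots,y_M)$ the pool. The following identity is the mechanism behind Ref.~\cite{Harrison}.

\begin{lemma}\label{lem:pool}
Let $f_0,\dots,f_M\ge0$ be functions of the pool that are permuted when its members are permuted. If $y_0$ has density $p$, then
\begin{equation}
\E f_0=\E_q\left[\frac1{M+1}\sum_{m=0}^Mf_m\frac{p(y_m)}{q(y_m)}\right],
\end{equation}
where on the right all $M+1$ members are drawn from $q$.
\end{lemma}

\begin{proof}
A change of measure gives $\E f_0=\E_q[f_0\,p(y_0)/q(y_0)]$. Under $\E_q$ the members are exchangeable, so all terms in the sum have this same mean.
\end{proof}

\subsection{The optimal test}

In this subsection $\eta$ may range over any compact set on which $p_\eta$ is a continuous family of nondegenerate Gaussians. This includes a GWB with Hellings--Downs correlations~\cite{HD} and chromatic noise, which are then also put into the injections. We allow a continuous false-alarm budget $\alpha(\eta)>0$, normally a constant.

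Choose $D_0,\dots,D_M\in[0,1]$ to maximize $\sum_mD_m$ subject to
\begin{equation}\label{eq:LP}
\frac1{M+1}\sum_{m=0}^MD_m\frac{p_\eta(y_m)}{q(y_m)}\le\alpha(\eta)\quad\text{for all }\eta .
\end{equation}
Among the maximizers take the one of least Euclidean norm. It is unique, and is therefore permuted with the pool. The \emph{pooled test} claims a detection with probability $D_0$.

\begin{theorem}\label{thm:opt}
For every $M\ge0$ and every $\eta$, the pooled test has $P_f(\eta)\le\alpha(\eta)$. As $M\to\infty$ its detection probability converges to $P_d^*$, the supremum of $P_d$ over all tests that obey this budget.
\end{theorem}

\begin{proof}
The first claim is Lemma~\ref{lem:pool} with $f_m=D_m$, and it implies $P_d\le P_d^*$. The lemma with $p=q$ gives $P_d=\E_q\sum_mD_m/(M+1)$.

Let $D(x)$ be any test that obeys the budget, averaged over its own random draws. Fix $\delta>0$ and a ball of $q$-probability at least $1-\delta$. Let $\tilde D$ equal $(1-\delta)D$ in the ball and zero outside. The variables $\tilde D(y)p_\eta(y)/q(y)$ are bounded, equicontinuous in $\eta$, and have mean at most $(1-\delta)\alpha(\eta)$. By the uniform law of large numbers, $D_m=\tilde D(y_m)$ satisfies Eq.~\eqref{eq:LP} with probability tending to one. Hence $\liminf P_d\ge(1-\delta)[P_d(D)-\delta]$, and $\delta$ is arbitrary.
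\end{proof}

At the best-fit noise parameters $\hat\eta$, Eq.~\eqref{eq:LP} forces $D_0\le(M+1)\alpha(\hat\eta)q(x)/p_{\hat\eta}(x)$. The pool must thus make up for the Occam factor of all the noise parameters, and we expect the required $M$ to grow exponentially with $N_p$. The next construction avoids this.

\subsection{Detection statistic and threshold}

Take a bank of templates $\lambda_1,\dots,\lambda_K$ and write $q_{Ik}=q_{I\lambda_k}$. For each pulsar and template, pool $y_0=x_I$ with $M$ single-pulsar injections drawn from $q_{Ik}$, independently between pulsars. Now fit the \emph{noise-only} model to this pool, allowing any distribution $G$ of parameters on $H$. With $p_{IG}=\int p_{I\eta}\,dG(\eta)$, set
\begin{equation}\label{eq:fit}
\hat G\in\arg\max_G\sum_{m=0}^M\ln p_{IG}(y_m),\qquad \hat p_{Ik}=p_{I\hat G}(x_I).
\end{equation}
This is a standard concave mixture fit~\cite{Lindsay}. The fitted values $p_{I\hat G}(y_m)$ are unique, because they maximize a strictly concave function on a compact convex set. Our statistic is
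\begin{equation}\label{eq:E}
\cE=\ln\left[\frac1K\sum_{k=1}^K\prod_{I=1}^{N_p}\frac{q_{Ik}(x_I)}{\hat p_{Ik}}\right].
\end{equation}
For $M=0$ the denominator is the ordinary noise-only maximum likelihood, and $\cE$ is the mixture statistic of universal inference~\cite{Wasserman}. For $M>0$ the injections limit how far the noise model can adapt to the observed realization.

A further gain comes from the sign symmetry of the noise. For $\sigma\in\{\pm1\}^{N_p}$ write $\sigma x=(\sigma_Ix_I)$, and let $\langle\cdot\rangle_\sigma$ and $\Pr_\sigma$ refer to uniformly random signs. Sign flips leave every $\hat p_{Ik}$ unchanged. With $U$ uniform on $[0,1]$, define
\begin{align}
R&={\Pr}_\sigma[\cE(\sigma x)>\cE(x)]+U\,{\Pr}_\sigma[\cE(\sigma x)=\cE(x)],\nonumber\\
W&=\langle e^{\cE(\sigma x)}\rangle_\sigma,\qquad \pv=R/W.\label{eq:p}
\end{align}
The rank $R$ measures coherence across the array. The weight $W$ measures excess power, and is obtained by replacing $q_{Ik}$ in $e^{\cE}$ by its even part $\bar q_{Ik}$. Dividing a $p$-value by a weight of mean at most one is a known device~\cite{Ignatiadis}.

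\begin{theorem}\label{thm:valid}
For every $N_p$, $K$, $M$ and $\eta$, and every $\alpha\in(0,1)$:

(a) $\Pr_\eta[\cE\ge\ln(1/\alpha)]\le\alpha$ and $\Pr_\eta[\pv\le\alpha]\le\alpha$. Moreover $\pv\le e^{-\cE}$ always.

(b) Suppose a GWB is present whose correlation matrix $\Gamma$ has unit diagonal and largest eigenvalue $\kappa$. Include its amplitude and spectral index among the parameters of each single-pulsar fit. Then the first bound in (a) holds when each ratio in Eq.~\eqref{eq:E} is raised to the power $1/\kappa$.
\end{theorem}

\begin{proof}
(a) Moving weight from $\hat G$ to a single point $\eta$ cannot increase the objective in Eq.~\eqref{eq:fit}. Differentiating,
\begin{equation}\label{eq:KKT}
\frac1{M+1}\sum_{m=0}^M\frac{p_{I\eta}(y_m)}{p_{I\hat G}(y_m)}\le1\quad\text{for all }\eta\in H .
\end{equation}
Lemma~\ref{lem:pool} with $f_m=q_{Ik}(y_m)/p_{I\hat G}(y_m)$ then gives
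\begin{equation}\label{eq:evalue}
\E_\eta\left[q_{Ik}(x_I)/\hat p_{Ik}\right]\le1 .
\end{equation}
The pulsars are independent, so $\E_\eta e^{\cE}\le1$, and Markov's inequality gives the first bound. Given the injections and the data up to signs, $W$ is fixed and $R$ is uniform. Hence $\Pr_\eta[\pv\le\alpha]\le\alpha\E_\eta W=\alpha\E_\eta e^{\cE}\le\alpha$. Markov's inequality over $\sigma$ gives $R\le We^{-\cE}$.

(b) We use Theorem 1(i) of Ref.~\cite{CDP}. If a centered Gaussian vector with blocks $x_I$ has covariance $C\preceq\kappa\,\mathrm{diag}(C_{II})$, then $\E\prod_If_I(x_I)\le\prod_I(\E f_I^\kappa)^{1/\kappa}$ for all $f_I\ge0$. Here $\kappa\,\mathrm{diag}(C_{II})-C$ is a sum of two terms. One is $\kappa-1$ times the intrinsic noise covariance. The other is the covariance of a background with correlation matrix $\kappa\mathbb I-\Gamma$. Both are positive semidefinite. Apply the inequality with $f_I=(q_{Ik}/\hat p_{Ik})^{1/\kappa}$ at fixed injections. Averaging over the injections, Jensen's inequality and Eq.~\eqref{eq:evalue} bound the mean of the product by one.
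\end{proof}

The threshold on $\cE$ is therefore $2.82$ at FAP $0.06$ and $15.1$ at the $5\sigma$ level, for any array.

\section{Results}\label{sec:results}

We now bound the detection probability of $\cE$ for a finite array and show that $\pv$ is optimal for large arrays. We then turn to $\cT$ and $\mathcal F_p$, and finally to the cost. The GWB is absent in this section, except in Theorem~\ref{thm:strict}.

\subsection{Detection performance and array scaling}

Let $p^*_{Ik}$ be the mixture $p_{IG}$ that minimizes the Kullback--Leibler divergence $\KL(q_{Ik}\|p_{IG})$. This is the reverse information projection~\cite{Grunwald,Larsson}. Appendix~\ref{app:pool} shows that the pooled fit approaches it quickly.

\begin{lemma}\label{lem:rate}
If $x_I$ has density $q_{Ik}$, then
\begin{equation}
\E\ln\frac{\hat p_{Ik}}{p^*_{Ik}(x_I)}\le\epsilon_M\equiv c\,\frac{\ln^3(M+2)}{M+1},
\end{equation}
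where $c$ depends only on the single-pulsar noise model and on an upper bound for $|s_I|$.
\end{lemma}

We take the largest $c$ in the array. When it stays bounded, $M\sim N_p\ln^4N_p$ gives $N_p\epsilon_M\to0$.

\begin{theorem}\label{thm:finite}
Let the source have parameters $\lambda_k$.

(a) Let $D$ be any test valid at level $\alpha$, even one that knows $\lambda_k$, and let $0<\delta<1$. Then the test $\cE\ge\ln(1/\alpha)-\ln(eK/\delta)$ has
\begin{equation}
P_d\ge P_d(D)-\delta-eN_p\epsilon_M .
\end{equation}

(b) The test $\cE\ge\ln(1/\alpha)$ has
\begin{equation}\label{eq:miss}
1-P_d\le\sqrt{eK/\alpha}\;e^{-\rho_{\rm eff}^2/8}+eN_p\epsilon_M ,
\end{equation}
where, with $z_I^2=Z_I^\intercal\langle C_I\rangle^{-1}Z_I$,
\begin{equation}\label{eq:rhoeff}
\rho_{\rm eff}^2\equiv-8\sum_I\ln\!\int\!\sqrt{q_{Ik}p^*_{Ik}}\ge\sum_I\frac{z_I^2}{1+\langle\rho_I^2\rangle}.
\end{equation}
\end{theorem}

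Part (a) says that no valid test gains more than $\ln(eK/\delta)$ in log significance over $\cE$, up to the stated loss in $P_d$. This margin depends on neither $\alpha$ nor the number of noise parameters.

\begin{proof}
Put $q_k=\prod_Iq_{Ik}$, $p_k^*=\prod_Ip_{Ik}^*$ and $\Delta=\sum_I\ln(\hat p_{Ik}/p^*_{Ik})$, so that
\begin{equation}\label{eq:Elower}
\cE\ge\ln(q_k/p_k^*)-\Delta-\ln K .
\end{equation}
Under $q_k$, Lemma~\ref{lem:rate} gives $\E\Delta\le N_p\epsilon_M$. Also $\E e^{-\Delta}\le1$, because $\E_{q_{Ik}}[p^*_{Ik}/\hat p_{Ik}]=\E_{p^*_{Ik}}[q_{Ik}/\hat p_{Ik}]\le1$ by Eq.~\eqref{eq:evalue}. The function $\Delta-1+e^{-\Delta}$ is nonnegative and exceeds $1/e$ for $\Delta>1$. Therefore $\Pr[\Delta>1]\le eN_p\epsilon_M$.

(a) Since $p_k^*$ is a mixture of noise models, $\int Dp_k^*\le\alpha$. The region $q_k/p_k^*<\delta/\alpha$ thus contributes at most $\delta$ to $\int Dq_k$. Outside that region, Eq.~\eqref{eq:Elower} gives a detection whenever $\Delta\le1$.

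(b) A miss with $\Delta\le1$ requires $q_k/p_k^*<eK/\alpha$. Markov's inequality for $\sqrt{p_k^*/q_k}$ gives Eq.~\eqref{eq:miss}. For the lower bound, drop the indices and write $q=\bar q(1+\theta)$ with $\theta$ odd. As $p^*$ is even, the Cauchy--Schwarz inequality gives
\begin{align}
\int\sqrt{qp^*}&=\int\sqrt{\bar qp^*}\;\frac{\sqrt{1+\theta}+\sqrt{1-\theta}}2\nonumber\\
&\le\left[\int\bar q\,\frac{1+\sqrt{1-\theta^2}}2\right]^{1/2}\le e^{-\int\bar q\theta^2/8}.
\end{align}
For odd $f$ we have $\E_qf=\int\bar q\theta f$, and so $\int\bar q\theta^2\ge(\E_qf)^2/\E_qf^2$. Take $f=Z^\intercal\langle C\rangle^{-1}x$. The pulsar term averages to zero, so $\E_qf=z^2$. Finally,
\[
\E_qf^2=z^2+\langle(Z^\intercal\langle C\rangle^{-1}s)^2\rangle\le z^2(1+\langle\rho_I^2\rangle),
\]
by the Cauchy--Schwarz inequality and $\langle C\rangle^{-1}\preceq\langle C^{-1}\rangle$.
\end{proof}

To compare scalings we use a \emph{homogeneous array}. Its pulsars share the same sampling, white noise, timing-model projection, distance distribution and noise population $\nu$, which has a density on $H$. Their directions are independent and isotropic, and $P_d$ includes the average over them. We assume that for each $\lambda$ with $h>0$ there is a set of directions of positive measure on which $Z\ne0$ and, for some allowed distance, $F^\intercal X\neq0$. In such an array $\rho$ is of order $h\sqrt{N_p}$.

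\begin{corollary}\label{cor:bounded}
Fix $\alpha,\beta\in(0,1)$ and let $N_p\epsilon_M\to0$. There are $h_0$ and $K$, independent of $N_p$, such that a bank of $K$ templates gives $P_d\ge1-\beta$ at level $\alpha$ for all large $N_p$. This holds for every source, in the bank or not, with $h_0\le h\sqrt{N_p}\le10h_0$.
\end{corollary}

\begin{proof}
Use a grid of spacing $\epsilon$ in $h\sqrt{N_p}/h_0$ and the other seven parameters, so that $K=O(\epsilon^{-8})$. A fraction $O(\epsilon)$ of the pulsars has $\vartheta<\sqrt\epsilon$. For the others, the waveforms of the source and of the nearest template differ by $O(h\sqrt\epsilon)$. The mean of $\sum_I|s_I-s_I'|^2$ is therefore $O(\epsilon h_0^2)$. By Pinsker's inequality the two detection probabilities differ by $O(h_0\sqrt\epsilon)$, which is below $\beta/2$ for a suitable $\epsilon\propto h_0^{-2}$. Then $\ln K=O(\ln h_0)$. Equation~\eqref{eq:rhoeff} and the law of large numbers give $\rho_{\rm eff}^2\ge c'h_0^2$, where $c'>0$ is uniform in the other parameters by compactness. For large $h_0$, Eq.~\eqref{eq:miss} is below $\beta/2$.
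\end{proof}

The same argument with $\epsilon\propto1/N_p$ covers all amplitudes up to $h_{\max}$ with one bank, at an SNR threshold of order $\sqrt{\ln N_p}$.

For large arrays the sign refinement removes the margin in Theorem~\ref{thm:finite} completely. The next result, proved in Appendix~\ref{app:large}, does not require homogeneity. Let $b_I$ be an upper bound on $\rho_I^2$ over the population.

\begin{theorem}\label{thm:large}
Consider a sequence of arrays and populations with $\sum_Ib_I$ bounded, $\max_Ib_I\to0$ and $N_p\epsilon_M\to0$. Draw the templates independently from $\pi$, with $K\to\infty$. For each fixed $\alpha$, the test $\pv\le\alpha$ has
\begin{equation}
P_d\ge\sup_DP_d(D)-o(1),
\end{equation}
where $D$ ranges over all tests whose FAP, averaged over the $\nu_I$, is at most $\alpha$.
\end{theorem}

The competitors here include every valid test and also the exact Bayes factor. In this limit, a guarantee for all noise parameters costs no sensitivity.

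\subsection{Comparison with the $\cT$ and $\mathcal F_p$ statistics}

\subsubsection{Arrays of fixed size}

Theorem~\ref{thm:opt} already implies that the pooled test is asymptotically in $M$ at least as sensitive as $\cT$. Appendix~\ref{app:strict} shows that the inequality is strict.

\begin{theorem}\label{thm:strict}
Suppose that each pulsar has distinct arrival times and $n_I-\mathrm{rank}F_I\ge7$. A GWB may be present in the same Fourier basis. Suppose that, with positive probability, the signal is not contained in the span of that basis. Let $\cT$ be used with a threshold that is fixed or a function of the noise-only fit, and is bounded below by a positive constant. Let $\alpha(\eta)$ be its FAP.

Then, for every $N_p\ge1$ and all sufficiently large $M$, the pooled test with budget $\alpha(\eta)$ has strictly larger $P_d$ than $\cT$, and no larger FAP at any $\eta$.
\end{theorem}

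The 20- and 30-pulsar arrays of Ref.~\cite{Tao} have at least 187 arrival times per pulsar. They meet the rank condition whenever the timing model and the Fourier basis together have at most 180 columns.

\subsubsection{Large arrays}

The simulations of Ref.~\cite{Tao} set the threshold using the true noise parameters. For real data one must either use a threshold that covers all noise parameters, or simulate from the fitted ones as those authors propose. Appendix~\ref{app:T} shows that both choices fail for large arrays.

\begin{theorem}\label{thm:T}
For a homogeneous array there is an $h_c>0$, independent of $N_p$, such that the following hold as $N_p\to\infty$.

(a) If the threshold on $\cT$ does not depend on the residuals and is valid at level $\alpha<1$, then $P_d\to0$ for every source with $h\le h_c$.

(b) Let the threshold be a fixed quantile of $\cT$ in simulations of the fitted noise model. Then either $P_f(\eta)\to1$ for some noise parameters, or $P_d\to0$ for every source with $h\le h_c$. The first case occurs whenever the distribution of the single-pulsar noise fit has an absolutely continuous component.
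\end{theorem}

The reason is that maximizing over a pulsar phase raises the likelihood even in pure noise. The gain adds up over pulsars, and its mean depends on the unknown noise. The resulting uncertainty in $\cT$ is of order $N_p$, and hides any source with $\rho^2$ below a constant times $N_p$.

The $\mathcal F_p$-statistic has a different limitation. With the true covariance, a noise-only fit, or an average over a noise-only posterior, it is unchanged by sign flips of individual pulsars. Any such test has the same $P_d$ for $\prod_Iq_{I\lambda}$ as for $\prod_I\bar q_{I\lambda}$. Equation~\eqref{eq:even} and Pinsker's inequality then give
\begin{equation}
P_d\le\alpha+\tfrac12\Big(\sum_Ib_I^2\Big)^{1/2}
\end{equation}
for a test of level $\alpha$. (For the true covariance, apply this at each fixed $\eta$.) In a homogeneous array $b_I=O(h^2)$, so detection requires $\rho\gtrsim N_p^{1/4}$. Table~\ref{tab:scaling} collects these results.

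\begin{table}[t]
\caption{SNR needed for a fixed detection probability above $\alpha$ in a large homogeneous array. The entry for $\cT$ applies when its FAP is controlled in one of the two ways in Theorem~\ref{thm:T}.}\label{tab:scaling}
\begin{ruledtabular}
\begin{tabular}{lll}
Statistic & Threshold & SNR needed\\
\hline
$\mathcal F_p$ & analytic for known noise & $\gtrsim N_p^{1/4}$\\
$\cT$ & simulated & $\gtrsim N_p^{1/2}$\\
$\cE$, $\pv$ & analytic for unknown noise & bounded\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Computational efficiency}

Calibrating $\cT$ at $5\sigma$ takes at least $3.5\times10^6$ complete searches. At the reported $7\times10^2$~s per optimization run~\cite{Tao}, this is about 80 years on the benchmark machine. The cost of $\cE$ does not depend on $\alpha$. It consists of $KN_p$ independent concave fits, each to $M+1$ single-pulsar data sets, and as many four-dimensional averages $q_{Ik}$. A blind search needs a large bank, and we have not benchmarked this cost.

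Three approximations preserve the FAP bounds exactly. First, the average in $q_{Ik}$ may be a quadrature sum with positive weights, if the injections are drawn from the same nodes and weights. Second, the fit may be stopped early by a rule that treats all pool members alike and uses only their noise likelihoods. One then multiplies $\hat p_{Ik}$ by the maximum over $\eta$ of the left side of Eq.~\eqref{eq:KKT}. Third, $R$ may be replaced by the rank of the data among randomly drawn sign patterns, with the observed pattern included.

\section{Conclusions}\label{sec:conc}

Pooling the data with signal injections gives frequentist searches for evolving SMBHBs with three advantages over the $\cT$-statistic. (1) The FAP is bounded for all noise parameters, also in the presence of a GWB, without noise-only simulations. (2) At any array size, the pooled test approaches the largest possible detection probability, which is strictly above that of $\cT$. (3) For large arrays with uncorrelated noise, the factorized test is asymptotically optimal and needs only a bounded SNR, whereas $\cT$ with controlled false alarms needs an SNR of order at least $N_p^{1/2}$.

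These statements have limits. Detection probabilities are averages over the population used for the injections, and we claim no gain for each individual source. We have run no simulations and have not evaluated the constants, so the size of the gain for a 30-pulsar array, and the pool size needed to realize it, remain to be measured. With a GWB, only the more expensive test of Theorem~\ref{thm:opt} is proved optimal. Finally, the guarantees assume that the true noise belongs to the fitted family. For real data that family should include chromatic processes, which Theorems~\ref{thm:opt} and~\ref{thm:valid} allow with no change in their proofs.

\appendix

\section{Accuracy of the pooled fit}\label{app:pool}

We prove Lemma~\ref{lem:rate} by moment matching, a standard method for Gaussian mixtures~\cite{Ghosal}. Drop the indices $I,k$ and put $\ell=\ln(M+2)$. All mixtures obey $|\ln p_G(y)|\le c(1+|y|^2)$, so $p^*$ exists by weak compactness. Differentiating the divergence along the segment from $p^*$ to $p_G$ gives
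\begin{equation}\label{eq:Li}
\E_q[p_G/p^*]\le1\quad\text{for all }G .
\end{equation}
By exchangeability, the mean in the lemma equals $\E\,\Xi/(M+1)$, where
\[
\Xi=\max_G\sum_{m=0}^M\ln\frac{p_G(y_m)}{p^*(y_m)} .
\]
We must show that $\E\,\Xi=O(\ell^3)$.

Choose $c_0$ so that the ball $|y|^2\le c_0\ell$ has $q$-probability at least $1-(M+2)^{-3}$. Since $0\le\Xi\le2c\sum_m(1+|y_m|^2)$, the Cauchy--Schwarz inequality shows that pools with a member outside the ball contribute $O(1)$.

Inside the ball, $p_\eta(y)\ge e^{-c_1\ell}$ on $H$. Also, $p_\eta(y)$ extends holomorphically to a fixed complex neighborhood of $H$, where its modulus is at most $e^{c_1\ell}$. Divide $H$ into a fixed number of cells, each within half the radius of a polydisc in this neighborhood. Measure $\eta$ from the center of the polydisc in units of its radius. By Cauchy's estimates the Taylor coefficients are at most $e^{c_1\ell}$, and truncation at degree $O(\ell)$ leaves an error below $e^{-(c_1+1)\ell}$.

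Up to this error, $p_G(y)$ is a linear combination of $O(\ell^2)$ cell moments of $G$, each in $[-1,1]$. If two mixtures have moments that agree to within $e^{-(2c_1+3)\ell}$, their ratio on the ball is $1+O(e^{-\ell})$. Choose one mixture from each occupied box of that size in moment space. This gives a set $\mathcal G$ with $\ln|\mathcal G|=O(\ell^3)$ such that, for pools inside the ball,
\[
\Xi\le O(1)+\ln\left[1+\sum_{G\in\mathcal G}\prod_m\frac{p_G(y_m)}{p^*(y_m)}\right].
\]
By Jensen's inequality and Eq.~\eqref{eq:Li}, the last term has mean at most $\ln(1+|\mathcal G|)$. \hfill$\square$

\section{Optimality for large arrays}\label{app:large}

We prove Theorem~\ref{thm:large}, which is in the tradition of Hoeffding's result on permutation tests~\cite{Hoeffding}. Unlabeled expectations refer to data with density $\prod_Ip_{I\nu_I}$. Let $l_{I\lambda}=q_{I\lambda}/p_{I\nu_I}$, with even part $\bar l_{I\lambda}$. The Bayes factor is $B=\int\prod_Il_{I\lambda}\,d\pi$.

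For convex $f$, the divergence $\int p\,f(q/p)$ is jointly convex in $(p,q)$. It is therefore bounded by its largest value at fixed $s_I$ and $\eta_I$, which is a Gaussian integral. This gives
\begin{gather}
\E l_{I\lambda}^2\le e^{b_I},\quad\E l_{I\lambda}^4\le e^{6b_I},\quad\E(l_{I\lambda}-1)^4=O(b_I^2),\nonumber\\
\E\bar l_{I\lambda}^{\,2}\le\cosh b_I,\qquad\KL(\bar q_{I\lambda}\|p_{I\nu_I})\le b_I^2/2.\label{eq:even}
\end{gather}
The last bound follows from $\KL\le\ln\E\bar l^{\,2}$.

\emph{Step 1: $e^{\cE}$ is close to $B$.} For template $k$ let $V=\prod_Ip_{I\nu_I}/\hat p_{Ik}$. Equation~\eqref{eq:evalue} gives $\E_{q_k}V\le1$. Since all noise mixtures are even,
\[
\int q_{Ik}\ln\frac{p^*_{Ik}}{p_{I\nu_I}}=\int\bar q_{Ik}\ln\frac{p^*_{Ik}}{p_{I\nu_I}}\le\KL(\bar q_{Ik}\|p_{I\nu_I}).
\]
With Lemma~\ref{lem:rate}, this gives $-\E_{q_k}\ln V\le\zeta$, where $\zeta=N_p\epsilon_M+\frac12\sum_Ib_I^2\to0$. Hence $\E_{q_k}\sqrt V\ge1-\zeta/2$, so $\E_{q_k}(1-\sqrt V)^2\le\zeta$ and $\E_{q_k}|V-1|\le2\sqrt\zeta$. Adding the sampling error of the bank,
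\begin{equation}\label{eq:close}
\E|e^{\cE}-B|\le2\sqrt\zeta+\big(e^{\sum_Ib_I}/K\big)^{1/2}\to0 .
\end{equation}

\emph{Step 2: sign averages concentrate.} Let $f$ have bounded first and second derivatives. Write $B=B_I+\delta B_I$, where $B_I$ omits pulsar $I$ and
\[
\delta B_I=\int(l_{I\lambda}-1)\prod_{J\ne I}l_{J\lambda}\,d\pi .
\]
By Taylor's theorem, the average of $f(B)-f(B_I)$ over $\sigma_I$ is bounded by a constant times $|\langle\delta B_I\rangle_{\sigma_I}|+\langle\delta B_I^2\rangle_{\sigma_I}$. Both terms have root mean square $O(b_I)$, by Eq.~\eqref{eq:even} and Minkowski's inequality. Thus $\langle f(B)\rangle_\sigma$ is within $O(b_I)$, in root mean square, of a quantity that does not involve $x_I$. The Efron--Stein inequality~\cite{BLM} bounds its variance by the sum of these squared distances, which is $O(\sum_Ib_I^2)\to0$.

The function $(B-\xi)_+$ is a uniform limit of such $f$ and is Lipschitz in $\xi$. Therefore
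\begin{equation}\label{eq:conc}
\E\sup_{0\le\xi\le1/\alpha}\big|\langle(B-\xi)_+\rangle_\sigma-\E(B-\xi)_+\big|\to0 .
\end{equation}
The case $\xi=0$ and Eq.~\eqref{eq:close} give $\E|W-1|\to0$.

\emph{Step 3: comparison.} Averaged over $U$, the test $\pv\le\alpha$ selects the fraction $\min(1,\alpha W)$ of sign patterns with the largest $\cE$. Hence
\[
\langle De^{\cE}\rangle_\sigma=\min_{\xi\ge0}\left[\xi\alpha W+\langle(e^{\cE}-\xi)_+\rangle_\sigma\right].
\]
The bracket equals $W$ at $\xi=0$, so the minimum is attained at some $\xi\le1/\alpha$. Equations~\eqref{eq:close} and~\eqref{eq:conc} now give
\[
P_d=\E[DB]\ge\min_{\xi\ge0}\left[\xi\alpha+\E(B-\xi)_+\right]-o(1).
\]
Any test $D'$ with $\E D'\le\alpha$ has $\E[D'B]\le\xi\alpha+\E(B-\xi)_+$ for every $\xi\ge0$. \hfill$\square$

\section{Strict improvement over $\cT$}\label{app:strict}

We prove Theorem~\ref{thm:strict}. Write $x=(u,v)$, where $u$ lies in the span of the Fourier bases of the array and $v$ is orthogonal to it. Likewise write $s=(s_\parallel,s_\perp)$. In noise, $v$ is a standard normal vector independent of $u$, whatever $\eta$ is. The noise fit, and hence the threshold $\cT_{\rm th}$, depends only on $u$. Moreover,
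\begin{equation}\label{eq:convex}
\cT(u,v)=\sup_s\,[s_\perp\cdot v-c_u(s)]
\end{equation}
for a function $c_u(s)$ that is continuous in $u$ and $s$.

A centered Gaussian density is largest at the origin, so $\cT(0,0)\le0$. Thus $\cT(u,0)<\cT_{\rm th}$ for all $u$ near zero. For such $u$, the set $\mathcal K=\{v:\cT\le\cT_{\rm th}\}$ is closed and convex, with the origin in its interior.

The set $\mathcal K$ is also bounded. The template set is symmetric under $s\to-s$, so it suffices to show that only $v=0$ is orthogonal to every template. For such a $v$, varying $\phi_I$ gives $\sum_jc_jw(t_j-\tau_I)=0$ on an open set of $(\omega_0,\mathcal M)$. Here $t_j$ are the arrival times and $c_j$ are the weights that $v_I$ gives to the raw residuals. Analytic continuation to $\mathcal M\to0$ gives $\sum_jc_je^{2i\omega_0t_j}=0$ on an interval of $\omega_0$, so all $c_j$ vanish. In particular $\alpha(\eta)$ is positive. It is continuous because $p_\eta$ is.

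At fixed $u$, the ratio of $q(u,v)$ to the standard normal density of $v$ is a positive mixture $b(v)$ of exponentials $e^{s_\perp\cdot v}$. It is convex, analytic and not constant, so its level sets have measure zero. Let $\mathcal K'=\{b\le b_0\}$ have the same Gaussian measure as $\mathcal K$. Replacing $\mathcal K$ by $\mathcal K'$ for all $u$ near zero leaves the FAP unchanged at every $\eta$. By the Neyman--Pearson lemma, it strictly increases the contribution of $u$ to $P_d$ unless the two sets agree almost everywhere. As both are closed and convex with nonempty interior, they would then be equal.

Suppose $\mathcal K=\mathcal K'$. Since $b_0>\inf b$, the gradient of $b$ is nonzero on the boundary, and each boundary point has a unique outward normal. Since $\mathcal K$ is compact, every unit vector is the normal at some boundary point. At that point the supremum in Eq.~\eqref{eq:convex} is attained by a template, or a limit of templates. Its component $s_\perp$ is an outward normal, and is nonzero because $\cT(u,0)<\cT_{\rm th}$.

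The multiples of such $s_\perp$ would therefore fill a space of dimension at least $7N_p$. By Eq.~\eqref{eq:signal}, however, they lie in a smooth image of $4N_p+2$ real parameters: $\omega_0$, $\mathcal M$, and for each pulsar $\phi_I$, $\tau_I$ and the complex number $a_Ie^{2i\Phi_0}$. This image has measure zero, a contradiction. Hence $P_d^*>P_d(\cT)$, and Theorem~\ref{thm:opt} completes the proof. \hfill$\square$

\section{The $\cT$-statistic for large arrays}\label{app:T}

We prove Theorem~\ref{thm:T}. For one pulsar let $\ell(x)=\max_{\eta\in H}\ln p_\eta(x)$ and
\[
g_\lambda(x)=\max_{L,\phi}\ell(x-s)-\ell(x),
\]
so that $\cT=\sup_\lambda\sum_Ig_\lambda(x_I)$. Since $C\succeq\mathbb I$, we have $|g_\lambda|\le c(1+|x|)$. For the same reason, adding a source of amplitude $h$ to $x$ changes $g_\lambda$ by at most $c(1+|x|)h$.

Let $\mu(\lambda,\eta)$ be the mean of $g_\lambda$ over noise with parameters $\eta$ and over the pulsar direction. At each $\lambda$, the function $g_\lambda$ is continuous with probability one, and it has an integrable envelope. Under these conditions sample means converge uniformly on the compact set $\Lambda$, and $\mu$ is continuous (Lemma 2.4 of Ref.~\cite{Newey}). For noise parameters drawn from $G$, therefore,
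\begin{equation}\label{eq:LLN}
\frac{\cT}{N_p}\to m(G)\equiv\max_\lambda\int\mu(\lambda,\eta)\,dG(\eta)
\end{equation}
in probability. Let $\mu^*$ be the maximum of $\mu$ on $\Lambda\times H$, attained at $(\lambda^*,\eta^*)$.

We claim that $m(G)<\mu^*$ whenever $G$ has an absolutely continuous component. Let $\hat C$ be the covariance fitted to $x$, chosen as an even function of $x$. Using $\hat C$ also under the signal hypothesis, with $\phi=0$ or $\pi/2$, gives
\[
g_\lambda\ge Z^\intercal\hat C^{-1}x+|X^\intercal\hat C^{-1}x|-ch^2 .
\]
The first term is odd, so
\begin{equation}\label{eq:mulower}
\mu(\lambda,\eta)\ge\E|X^\intercal\hat C^{-1}x|-ch^2 .
\end{equation}
Let $X_\parallel$ be the projection of $X$ on the span of $F$. That span is invariant under every $C(\eta)$, so $X^\intercal C(\eta)^{-1}X_\parallel\ge c'|X_\parallel|^2$ on $H$. When $X_\parallel\neq0$, it follows that $|X^\intercal\hat C^{-1}x|\ge c''|x|$ on an open cone around $X_\parallel$.

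This has two consequences. First, the expectation in Eq.~\eqref{eq:mulower} is positive and linear in $h$. So $\mu^*>0$, and only templates with $h>0$ can reach it. Second, let the amplitude $A$ of the noise that generates $x$ tend to infinity, with the fit still confined to $H$. Then $x/A$ tends to a Gaussian whose support is the span of $F$, and so $\mu\to\infty$ for every template with $h>0$.

Now $\mu(\lambda,\cdot)$ is real analytic on the whole plane, being the integral of a function of linear growth against a Gaussian whose covariance is analytic in $\eta$. It is not constant, so it equals $\mu^*$ only on a set of zero area. The maximum over $\lambda$ in Eq.~\eqref{eq:LLN} is attained, and the claim follows.

(a) If all $\eta_I=\eta^*$, then $\cT/N_p\to\mu^*$. A valid threshold is therefore at least $N_p[\mu^*-o(1)]$. With noise drawn from $\nu$ and a source of amplitude $h$,
\begin{equation}\label{eq:Tupper}
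\cT/N_p\le m(\nu)+O(h)+o(1)
\end{equation}
with probability tending to one. Since $m(\nu)<\mu^*$, this is below the threshold for small enough $h$.

(b) Let all $\eta_I=\eta^*$, and let $\hat\nu$ be the distribution of the single-pulsar fit $\hat\eta$. Unconditionally, each simulated data set has noise parameters drawn independently from $\hat\nu$, so its $\cT/N_p$ tends to $m(\hat\nu)$. By Markov's inequality, the fraction of simulations outside any neighborhood of this limit tends to zero. The threshold divided by $N_p$ therefore has the same limit. If $m(\hat\nu)<\mu^*$, the FAP at $\eta^*$ tends to one. By the claim, this is the case when $\hat\nu$ has an absolutely continuous component.

Otherwise some $\lambda^\dagger$ has $\mu(\lambda^\dagger,\hat\eta(x))=\mu^*$ for almost every $x$. For noise-only data from any population, the simulated $g_{\lambda^\dagger}$ then has mean $\mu^*$. A source changes the joint distribution of $(x_I,\hat r_I)$ by $O(h)$ in total variation, and so changes this mean by $O(h)$. The simulated $\cT$ is at least $\sum_Ig_{\lambda^\dagger}$, so the threshold is at least $N_p[\mu^*-O(h)-o(1)]$. Equation~\eqref{eq:Tupper} again gives $P_d\to0$ for small enough $h$. \hfill$\square$

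\end{document}
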